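\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Sym}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\Inj}{\mathcal{I}\mathit{nj}}
\newcommand{\Surj}{\mathcal{S}\mathit{urj}}
\newcommand{\BL}{\mathcal{BL}}
\newcommand{\DBL}{\mathcal{DBL}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\sm}{\setminus}
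\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[Diameters of transformation semigroups]{Short proofs for the diameters of semigroups of transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The right diameter of a semigroup measures how many steps are needed to connect any two of its elements using a finite generating set for the universal right congruence; the left diameter is dual. East, Gould, Miller, Quinn-Gregson and Ru\v{s}kuc determined these parameters for the standard semigroups of transformations and partitions of an infinite set. In particular, the monoid of injections and the Baer-Levi semigroup have right diameters 4 and 3, while the monoid of surjections and the dual Baer-Levi semigroup have left diameters 4 and 2.

We give a simpler, self-contained proof of their classification, for sets of every infinite cardinality. The main new ingredient is a short lemma on permutations, from which the left lower bounds 2, 3 and 4 for semigroups of surjections all follow at once.
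\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the right and left diameter of a semigroup. When the universal right congruence on a semigroup $S$ is generated by finitely many pairs, one can pass from any element of $S$ to any other in finitely many steps, each a right multiple of a generating pair. The right diameter is the best uniform bound on the number of steps that a finite generating set can achieve.

Finiteness of the diameter, under the name \emph{pseudo-finiteness}, arose in White's work on Banach algebras \cite{White}, and its semigroup theory was developed by Dandan et al.\ \cite{Dandan}. The numerical parameter comes from \cite{Gould}. Diameter 1 amounts to finite generation of a diagonal act, which Gallagher and Ru\v{s}kuc had examined for monoids of transformations and relations \cite{GR}. The Baer-Levi semigroup $\BL_X$ and the monoid $\Inj_X$ of injections of an infinite set $X$ were shown to have finite right diameter in \cite[Remark 7.3]{Miller} and \cite[Proposition 4.4]{Gould}.

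Exact values were obtained by East, Gould, Miller, Quinn-Gregson and Ru\v{s}kuc \cite{East}; for a sequel on chains see \cite{Chains}. The main result of \cite{East} is the classification shown in Table \ref{tab} below. Its principal assertions are that:
\begin{itemize}
\item $\BL_X$ has right diameter 3 (Theorem \ref{thm:Inj});
\item among the monoids between the symmetric group and $\Inj_X$, those of right diameter 4 are precisely those containing $\BL_X$ (Corollary \ref{cor:Inj});
\item the dual Baer-Levi semigroup $\DBL_X$ has left diameter 2, and the monoid $\Surj_X$ of surjections has left diameter 4 (Theorem \ref{thm:Surj}).
\end{itemize}

Our aim is to simplify the proof in \cite{East}, which is the only one known to us. The largest saving is in the lower bounds for surjections. In \cite[Proposition 4.16]{East}, the bound 4 is reached by sorting sextuples of generators into two kinds and running two linked inductive constructions. The bound 3 has a separate proof \cite[Proposition 4.13]{East}, and the bound 2 is quoted from the theory of diagonal acts. Here all three are immediate from Lemma \ref{lem:key}, in which one application of the pigeonhole principle supplies a set that serves all the generators simultaneously. For injections, we observe that the argument of \cite[Proposition 3.15]{East} for the bound 4 also yields the bound 3, on repeating an end term of a sequence. This removes the construction and case analysis in \cite[Proposition 3.13]{East}.

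The remaining ingredients are condensed forms of known arguments, and are included so that the whole classification is proved without quoting any result on diameters or diagonal acts. The relations $\theta\phi^{-1}$ and $\theta^{-1}\phi$ appear in \cite[Propositions 3.2 and 4.2]{East}, and our proofs of non-finite generation follow that paper. So do our upper bounds, which rest on mappings from \cite{GR}.

Section \ref{sec:prelim} fixes notation and states the classification. Sections \ref{sec:right} and \ref{sec:left} treat right and left diameters of transformation semigroups, and Section \ref{sec:part} treats partitions. Numbered references to \cite{East} are to its arXiv version.

\section{Notation and Statement of Results}\label{sec:prelim}

\subsection{Sequences and diameter}

Let $S$ be a non-trivial semigroup, and let $S^1$ be $S$ with an identity adjoined if it has none. Given $U\subseteq S$, call $a,b\in S$ \emph{adjacent} if $(a,b)=(us,vs)$ for some $u,v\in U$ and $s\in S^1$. A \emph{$U$-sequence of length $n$} is a list $a_0,\dots,a_n$ whose consecutive terms are adjacent. Being joined by a $U$-sequence is the right congruence generated by $U\times U$. If this is the universal right congruence $\omega_S^r$, we say that $U$ \emph{generates} $\omega_S^r$. Any finite set of pairs lies in some finite $U\times U$, so generating sets of this form suffice.

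When $\omega_S^r$ is finitely generated, the \emph{right diameter} $D_r(S)$ is the least $n$ such that, for some finite $U$, any two elements are joined by a $U$-sequence of length at most $n$; it is infinite if there is no such $n$.

We say that $S^r$ is \emph{finitely generated} if $S=US^1$ for some finite $U\subseteq S$. If $U$ generates $\omega_S^r$, then every element is adjacent to another, so $S=US^1$. Every element is then adjacent to itself, and \emph{a $U$-sequence may be lengthened by repeating any of its terms}. The left-hand notions $\omega_S^l$, $D_l(S)$ and $S^l$ are dual.

\subsection{Transformations and relations}

Fix an infinite set $X$. A subset is \emph{large} if it has cardinality $|X|$, \emph{colarge} if its complement is large, and \emph{coinfinite} if its complement is infinite. Mappings are regarded as relations, and relations are composed from left to right. For a relation $\rho$ we write $Y\rho$ for the image of a set $Y$, and $x\rho$ for that of a point. The \emph{fibres} of a mapping $\theta:X\to X$ are the sets $x\theta^{-1}$ ($x\in X$). For mappings $\theta,\phi:X\to X$ we have
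\[
\theta\phi^{-1}=\{(x,y):x\theta=y\phi\},\qquad \theta^{-1}\phi=\{(x\theta,x\phi):x\in X\},
\]
and
\begin{equation}\label{eq:basic}
\theta^{-1}\theta\subseteq 1_X\subseteq\theta\theta^{-1}.
\end{equation}
The first inclusion is an equality for surjective $\theta$, and the second for injective $\theta$. An identity adjoined to a semigroup of mappings is taken to be $1_X$.

The monoids of all relations, partial mappings, partial bijections, mappings and permutations of $X$ are denoted by $\B_X$, $\PT_X$, $\I_X$, $\T_X$ and $\Sym_X$. We also need the following subsemigroups of $\T_X$, where $\aleph_0\leq q\leq|X|$:
\begin{itemize}
\item $\Inj_X$, $\Surj_X$ and $\F_X$: the injective, surjective and finite-to-one mappings;
\item $\BL_{X,q}$: the injections whose image omits exactly $q$ points;
\item $\DBL_{X,q}$: the mappings all of whose fibres have cardinality $q$;
\item $\cH_X$: the mappings that send large sets to large sets;
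\item $\K_X$: the members of $\cH_X$ whose image is not colarge.
\end{itemize}
The subscript $q$ is dropped when $q=|X|$. Note that $\cH_X$ contains $\F_X$ and $\Inj_X$, and that $\Sym_X\subseteq\K_X$. For $q<|X|$ we also have $\DBL_{X,q}\subseteq\cH_X$ and $\BL_{X,q}\subseteq\K_X$.

A subset of $\T_X$ is \emph{$\kappa$-transitive} if it contains an extension of every $\tau\in\I_X$ that has colarge domain, colarge image and $|\tau|\leq\kappa$. It is \emph{finitely transitive} if this holds for all finite $\kappa$. The semigroups $\Sym_X$, $\BL_{X,q}$ and $\DBL_{X,q}$ are $|X|$-transitive: map $X\sm\dom\tau$ bijectively onto $X\sm\im\tau$, injectively into $X\sm\im\tau$ omitting $q$ points, or $q$-to-one onto $X$, respectively. Every subsemigroup of $\T_X$ in Table \ref{tab} contains one of these, and so is $|X|$-transitive and in particular uncountable.

Call a relation on $X$ \emph{wide} if, for each finite $F\subseteq X$, it contains a pair $(x,y)$ with $x,y\notin F$. For instance, $\rho$ is wide if $x\rho$ is infinite for infinitely many $x$.

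\begin{lem}\label{lem:wide}
Given countably many wide relations, there is a countable $\tau\in\I_X$, with colarge domain and image, that meets them all. For finitely many relations, $\tau$ may be taken finite.
\end{lem}

\begin{proof}
At step $i$, choose $(x_i,y_i)$ in the $i$th relation and a spare point $z_i\notin\{x_i,y_i\}$, avoiding all points chosen at earlier steps. Let $\tau$ consist of the pairs $(x_i,y_i)$. Colargeness is automatic unless $\tau$ is infinite and $X$ is countable, and then the spare points ensure it.
\end{proof}

\subsection{The classification}

The rest of the paper proves the following.

\begin{thm}[{\cite[Table 1]{East}}]\label{thm:main}
The entries of Table \ref{tab} are valid for every infinite set $X$.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c||c|c|}
\hline
$S$ & $S^r$ f.g.? & $D_r(S)$ & $S^l$ f.g.? & $D_l(S)$\\
\hline\hline
$\B_X$, $\PT_X$, $\T_X$, $\cP_X$, $\PB_X$ & Yes & 1 & Yes & 1\\
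$\I_X$ & Yes & 2 & Yes & 2\\
$\F_X$, $\cH_X$ & Yes & 1 & Yes & --\\
$\Sym_X$, $\K_X$ & Yes & -- & Yes & --\\
$\T_X\sm\Surj_X$ & Yes & 2 & No & --\\
$\T_X\sm\Inj_X$ & No & -- & Yes & 2\\
\hline
$\BL_{X,q}$, $q<|X|$ & Yes & -- & No & --\\
$\BL_X$ & Yes & 3 & No & --\\
$\BL_X^1$ & Yes & 3 & Yes & --\\
$\Sym_X\cup\BL_X$, $\Inj_X$ & Yes & 4 & Yes & --\\
\hline
$\DBL_{X,q}$, $q<|X|$ & No & -- & Yes & --\\
$\DBL_X$ & No & -- & Yes & 2\\
$\DBL_X^1$ & Yes & -- & Yes & 3\\
$\Sym_X\cup\DBL_X$, $\Surj_X$ & Yes & -- & Yes & 4\\
\hline
\end{tabular}
\medskip
\caption{A dash means that the universal congruence on that side is not finitely generated. For $\cP_X$ and $\PB_X$ see Section \ref{sec:part}.}
\label{tab}
\end{table}

\section{Transformation Semigroups: Right Diameter}\label{sec:right}

We consider in turn finite generation of $S^r$, finite generation of $\omega_S^r$, and the value of $D_r(S)$. By \eqref{eq:basic}, all $\alpha,\beta,\gamma\in\T_X$ satisfy
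\begin{equation}\label{eq:right}
(\alpha\gamma)(\beta\gamma)^{-1}\supseteq\alpha\beta^{-1},\quad\text{with equality if $\gamma$ is injective.}
\end{equation}
As in \cite{GR}, fix $\ha,\hb\in\BL_X$ whose images partition $X$, and for relations $\theta,\phi$ put $\hg(\theta,\phi)=\ha^{-1}\theta\cup\hb^{-1}\phi$. This relation has image $\im\theta\cup\im\phi$, and
\[
\ha\,\hg(\theta,\phi)=\theta,\qquad\hb\,\hg(\theta,\phi)=\phi.
\]
So $\theta$ and $\phi$ are adjacent in $S$ whenever $\ha,\hb\in U$ and $\hg(\theta,\phi)\in S$.

A monoid is generated as a right ideal by its identity. Also $\BL_{X,q}=\delta\,\BL_{X,q}$ for any $\delta\in\BL_{X,q}$: to write $\theta=\delta\gamma$, extend $\delta^{-1}\theta$ by an injection $X\sm\im\delta\to X\sm\im\theta$ omitting $q$ points. The next result accounts for every `No' and every dash in the columns for $S^r$ and $D_r(S)$; compare \cite[Theorems 3.1, 3.3 and 3.5]{East}.

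\begin{prop}\label{prop:rneg}
Let $S$ be a subsemigroup of $\T_X$.
\begin{enumerate}
\item If $S\subseteq\T_X\sm\Inj_X$ is finitely transitive, then $S^r$ is not finitely generated.
\item If $S\subseteq\Surj_X$ is uncountable, then $\omega_S^r$ is not finitely generated.
\item If $S\subseteq\K_X$ is $\aleph_0$-transitive, then $\omega_S^r$ is not finitely generated.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U\subseteq S$ be finite.

(1) There is a finite set on which no member of $U$ is injective. An element of $S$ fixing this set pointwise is not in $US^1$.

(2) For surjective $\alpha$, the equation $\theta=\alpha\gamma$ determines $\gamma$. So each $\theta$ is adjacent to finitely many elements, and is joined by $U$-sequences to only countably many.

(3) For $\beta\in\K_X$ and large $Y$, the set $Y\cap\im\beta$ is large, and hence so is $Y\beta^{-1}$. Each of the countably many products
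\[
\sigma=\alpha_1\beta_1^{-1}\cdots\alpha_n\beta_n^{-1}\qquad(\alpha_i,\beta_i\in U)
\]
therefore sends large sets to large sets, and so is wide. Let $\tau$ meet them all, as in Lemma \ref{lem:wide}. Take $\theta\in S$ agreeing with $\ha$ on $\dom\tau$, and $\phi\in S$ agreeing with $\hb$ on $\im\tau$. Then $\theta\phi^{-1}$ is disjoint from $\tau$. By \eqref{eq:basic} and \eqref{eq:right}, a $U$-sequence $\theta=\theta_0,\dots,\theta_n=\phi$ would give
$\theta\phi^{-1}\supseteq(\theta_0\theta_1^{-1})\cdots(\theta_{n-1}\theta_n^{-1})\supseteq\sigma$
for some such $\sigma$, which is impossible.
\end{proof}

We next deal with diameters 1 and 2; compare \cite{GR} and \cite[Theorems 3.9 and 3.11]{East}.

\begin{prop}\label{prop:rsmall}
The right diameter is $1$ for $\B_X$, $\PT_X$, $\T_X$, $\F_X$ and $\cH_X$, and is $2$ for $\I_X$ and $\T_X\sm\Surj_X$.
\end{prop}

\begin{proof}
The first five monoids contain $\ha,\hb$ and are closed under $\hg$. (For $\cH_X$, note that a large set has large intersection with $\im\ha$ or $\im\hb$.)

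In $\I_X$, the list $\theta,\varnothing,\phi$ is a $\{1_X,\varnothing\}$-sequence. If $(\pi,1_X)=(\alpha\gamma,\beta\gamma)$ with $\pi\in\Sym_X$, then $\im\alpha\subseteq\dom\gamma$, so $\pi=\alpha\gamma\gamma^{-1}\beta^{-1}=\alpha\beta^{-1}$. Thus a finite $U$ makes only finitely many permutations adjacent to $1_X$.

Given $\theta,\phi\in\T_X\sm\Surj_X$, pick a point omitted by $\theta$ and a point omitted by $\phi$, and let $c$ be a constant mapping omitting both. Neither $\hg(\theta,c)$ nor $\hg(c,\phi)$ is surjective, so $\theta,c,\phi$ is an $\{\ha,\hb\}$-sequence. On the other hand, infinitely many pairs $(\theta,\phi)$ in this semigroup satisfy $\im\theta\cup\im\phi=X$. If such a pair equals $(\alpha\gamma,\beta\gamma)$, then $\gamma$ is surjective, so $\gamma=1_X$. A finite $U$ therefore makes only finitely many of these pairs adjacent.
\end{proof}

It remains to treat semigroups of injections, where both lower bounds have the same source.

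\begin{prop}\label{prop:rlower}
Let $S\leq\Inj_X$, with $\omega_S^r$ finitely generated.
\begin{enumerate}
\item If $\BL_X\subseteq S$, then $D_r(S)\geq3$.
\item If $S\sm\BL_X$ is finitely transitive, then $D_r(S)\geq4$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be a finite generating set for $\omega_S^r$, and put $R=\{\alpha\beta^{-1}:\alpha,\beta\in U\}\subseteq\I_X$. For $\rho,\sigma,\eta\in R$ with $\rho$ and $\sigma$ infinite, the relation
\[
W(\rho,\sigma,\eta)=\{(x,y)\in\dom\rho\times\dom\sigma:(x\rho,y\sigma)\notin\eta\}
\]
is wide, since each $x\in\dom\rho$ excludes at most one $y\in\dom\sigma$. Let $\tau$ be a finite partial bijection meeting all these relations. Suppose that $\theta\in S$ extends $\tau$ and that $\phi\in S$ fixes $\im\tau$ pointwise. We claim:
\begin{itemize}
\item[$(*)$] there is no $U$-sequence $\theta,\psi,\chi,\phi$ in which $\im\theta\cap\im\psi$ and $\im\phi\cap\im\chi$ are both infinite.
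\end{itemize}
Indeed, for such a sequence $\rho=\theta\psi^{-1}$, $\sigma=\phi\chi^{-1}$ and $\eta=\psi\chi^{-1}$ lie in $R$ by \eqref{eq:right}, and $\rho,\sigma$ are infinite. Taking $(x,y)\in\tau\cap W(\rho,\sigma,\eta)$, we get $(x\rho)\psi=x\theta=y\phi=(y\sigma)\chi$. This says that $(x\rho,y\sigma)\in\eta$, a contradiction.

(1) Split $X\sm\im\tau$ into two large sets $A$ and $B$, and choose $\theta,\phi$ as above in $\BL_X$, with images $A\cup\im\tau$ and $B\cup\im\tau$. These images cover $X$. So if $\theta,\psi,\phi$ were a $U$-sequence, one of them would have infinite intersection with $\im\psi$. Then $\theta,\psi,\phi,\phi$ or $\theta,\theta,\psi,\phi$ would violate $(*)$.

(2) Choose $\theta,\phi$ as above in $S\sm\BL_X$. Their images are not colarge, so they have large intersection with the image of every injection. By $(*)$, no $U$-sequence of length 3 joins them.
\end{proof}

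The matching upper bounds use the method of \cite[Lemma 3.12 and Proposition 3.13]{East}.

\begin{thm}\label{thm:Inj}
Let $\BL_X\leq S\leq\Inj_X$.
\begin{enumerate}
\item If $S^r$ is finitely generated, then so is $\omega_S^r$, and $D_r(S)\in\{3,4\}$. If in addition $S\sm\BL_X$ is finitely transitive, then $D_r(S)=4$.
\item If $S\sm\BL_X$ is finite, then $D_r(S)=3$.
\end{enumerate}
In particular, $\BL_X$ and $\BL_X^1$ have right diameter $3$, while $\Sym_X\cup\BL_X$ and $\Inj_X$ have right diameter $4$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:rlower}, only upper bounds are needed. Take a finite $U$ containing $\ha,\hb$ with $S=US^1$. In case (2) we may, and do, take $U=(S\sm\BL_X)\cup\{\ha,\hb\}$.

Suppose that $\theta,\theta'\in S$ and that $Z=X\sm(\im\theta\cup\im\theta')$ is large. Let $\psi:X\to Z$ be an injection with $Z\sm\im\psi$ large. Then $\psi$, $\hg(\theta,\psi)$ and $\hg(\psi,\theta')$ lie in $\BL_X$, so $\theta,\psi,\theta'$ is a $U$-sequence.

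Now let $\theta\in\BL_X$ and $\phi\in S$, and write $\phi=\alpha\gamma$ with $\alpha\in U$ and $\gamma\in S^1$. The elements $\ha\gamma,\hb\gamma\in\BL_X$ are adjacent to $\phi$ and have disjoint images. One of these images therefore omits a large part of the large set $X\sm\im\theta$, and the corresponding element can serve as $\theta'$. So every element of $S$ is within three steps of every element of $\BL_X$. As every element of $S$ is also adjacent to an element of $\BL_X$, we have $D_r(S)\leq4$. In case (2), any two elements outside $\BL_X$ are adjacent, so $D_r(S)\leq3$.
\end{proof}

\begin{cor}\label{cor:Inj}
For an $|X|$-transitive semigroup $S\leq\Inj_X$, these conditions are equivalent:
\begin{enumerate}
\item $\omega_S^r$ is finitely generated;
\item $S^r$ is finitely generated and $S$ meets $\BL_X$;
\item $S^r$ is finitely generated and $\BL_X\subseteq S$.
\end{enumerate}
In particular, if $\Sym_X\leq S\leq\Inj_X$, then $D_r(S)=4$ when $\BL_X\subseteq S$, and otherwise $\omega_S^r$ is not finitely generated.
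\end{cor}

\begin{proof}
Since $\Inj_X\sm\BL_X\subseteq\K_X$, Proposition \ref{prop:rneg}(3) gives (1)$\Rightarrow$(2). If $\delta\in S\cap\BL_X$ and $\theta\in\BL_X$, then $\delta^{-1}\theta$ extends to some $\gamma\in S$, so $\theta=\delta\gamma\in S$. This gives (2)$\Rightarrow$(3). The rest is Theorem \ref{thm:Inj}.
\end{proof}

\section{Transformation Semigroups: Left Diameter}\label{sec:left}

We proceed in the same order as before, with adjacency now meaning that $(\theta,\phi)=(\gamma\alpha,\gamma\beta)$ for some $\alpha,\beta\in U$ and $\gamma\in S^1$. By \eqref{eq:basic}, all $\alpha,\beta,\gamma\in\T_X$ satisfy
\begin{equation}\label{eq:left}
(\gamma\alpha)^{-1}(\gamma\beta)\subseteq\alpha^{-1}\beta,\quad\text{with equality if $\gamma$ is surjective.}
\end{equation}
As in \cite{GR}, fix $\ta,\tb\in\DBL_X$ such that $x\mapsto(x\ta,x\tb)$ is a bijection $X\to X\times X$. For $\theta,\phi\in\T_X$ there is then a unique mapping $\tg(\theta,\phi)$ with
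\[
\tg(\theta,\phi)\,\ta=\theta,\qquad\tg(\theta,\phi)\,\tb=\phi.
\]
Its fibres are the sets $x\theta^{-1}\cap y\phi^{-1}$ ($x,y\in X$).

A monoid is generated as a left ideal by its identity. Also $\DBL_{X,q}=\DBL_{X,q}\,\delta$ for any $\delta\in\DBL_{X,q}$: to write $\theta=\gamma\delta$, let $\gamma$ map each $x\theta^{-1}$ onto $x\delta^{-1}$ in a $q$-to-one fashion. Every `No' and every dash in the columns for $S^l$ and $D_l(S)$ comes from the next result; compare \cite[Theorems 4.1 and 4.4]{East}.

\begin{prop}\label{prop:lneg}
Let $S$ be a subsemigroup of $\T_X$.
\begin{enumerate}
\item If $S\subseteq\T_X\sm\Surj_X$ is finitely transitive, then $S^l$ is not finitely generated.
\item If $S\subseteq\cH_X$ is $\aleph_0$-transitive, then $\omega_S^l$ is not finitely generated.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U\subseteq S$ be finite.

(1) There is a finite set contained in the image of no member of $U$. An element of $S$ fixing this set pointwise is not in $S^1U$.

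(2) If $\alpha,\beta\in\cH_X$ and $Y$ is not large, then neither is $Y\alpha^{-1}\beta$. So for each product $\sigma=\alpha_1^{-1}\beta_1\cdots\alpha_n^{-1}\beta_n$ with $\alpha_i,\beta_i\in U$, no set $x\sigma$ is large, and $(X\times X)\sm\sigma$ is wide. Let $\tau$ meet all these complements, as in Lemma \ref{lem:wide}. Take $\theta\in S$ fixing $\dom\tau$ pointwise, and $\phi\in S$ extending $\tau$. By \eqref{eq:basic} and \eqref{eq:left}, a $U$-sequence $\theta=\theta_0,\dots,\theta_n=\phi$ would give
$\tau\subseteq\theta^{-1}\phi\subseteq(\theta_0^{-1}\theta_1)\cdots(\theta_{n-1}^{-1}\theta_n)\subseteq\sigma$
for some such $\sigma$, which is impossible.
\end{proof}

The following is the counterpart of Proposition \ref{prop:rsmall}; compare \cite{GR} and \cite[Theorem 4.9]{East}.

\begin{prop}\label{prop:lsmall}
The left diameter is $1$ for $\B_X$, $\PT_X$ and $\T_X$, and is $2$ for $\I_X$ and $\T_X\sm\Inj_X$.
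\end{prop}

\begin{proof}
Inversion is an anti-automorphism of $\B_X$ and of $\I_X$, so Proposition \ref{prop:rsmall} covers these two. For $\T_X$ use $\tg$. For $\PT_X$ use the same construction with a bijection $X\to(X\cup\{\bot\})^2$, reading the extra value $\bot$ as `undefined'.

If $\theta,\phi\in\T_X\sm\Inj_X$ and $c$ is constant, then neither $\tg(\theta,c)$ nor $\tg(c,\phi)$ is injective, so $\theta,c,\phi$ is an $\{\ta,\tb\}$-sequence. If one of the infinitely many pairs $(\pi\ta,\pi\tb)$, $\pi\in\Sym_X$, equals $(\gamma\alpha,\gamma\beta)$, then $\gamma$ is injective, so $\gamma=1_X$. A finite $U$ therefore makes only finitely many of these pairs adjacent.
\end{proof}

We come now to semigroups of surjections, and to the main lemma.

\begin{lem}\label{lem:key}
Let $R$ be a finite set of relations on $X$, and put $V=R\cap\Surj_X$. Then there exists $\pi\in\Sym_X$ such that $\mu^{-1}\pi\lambda\notin R$ for all $\lambda,\mu\in V$.
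\end{lem}

\begin{proof}
Fix an infinite, coinfinite set $A\subseteq X$, and give each $x\in X$ the colour $\{\lambda\in V:x\lambda\in A\}$. There are finitely many colours, so some colour class is large; let $Y$ be a large, colarge subset of it. For each $\lambda\in V$, the set $Y\lambda$ lies in $A$ or in $X\sm A$, and so is coinfinite.

For $\lambda,\mu\in V$ and $\eta\in R$, let $W(\lambda,\mu,\eta)$ consist of the pairs $(x,y)$ such that
\begin{itemize}
\item[(a)] $x\mu\notin Y\mu$, and
\item[(b)] the set $(x\mu)\eta$ is cofinite or does not contain $y\lambda$.
\end{itemize}
As $\mu$ is surjective, infinitely many $x$ satisfy (a). For each of them, infinitely many $y$ satisfy (b), as $\lambda$ is surjective. So these finitely many relations are wide, and some finite $\tau\in\I_X$ meets them all. Take a permutation interchanging $Y$ and $X\sm Y$, and alter it at finitely many points to obtain a permutation $\pi$ extending $\tau$. For each $\lambda\in V$, the set $(X\sm Y)\pi\lambda$ has only finitely many points outside $Y\lambda$, and so is coinfinite.

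Suppose that $\eta=\mu^{-1}\pi\lambda\in R$ with $\lambda,\mu\in V$, and pick $(x,y)\in\tau\cap W(\lambda,\mu,\eta)$. The fibre $Z$ of $\mu$ containing $x$ lies in $X\sm Y$, by (a). Hence $(x\mu)\eta=Z\pi\lambda$ is coinfinite. It also contains $x\pi\lambda=y\lambda$, contradicting (b).
\end{proof}

\begin{prop}\label{prop:llower}
Let $S\leq\Surj_X$, with $\omega_S^l$ finitely generated.
\begin{enumerate}
\item If $\DBL_X\subseteq S$, then $D_l(S)\geq2$.
\item If $\DBL_X^1\subseteq S$, then $D_l(S)\geq3$.
\item If $\Sym_X\subseteq S$, then $D_l(S)\geq4$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be a finite generating set for $\omega_S^l$, and put $R=\{\alpha^{-1}\beta:\alpha,\beta\in U\}\cup\{\ta\}$. By \eqref{eq:left}, we have $\theta^{-1}\phi\in R$ whenever $\theta$ and $\phi$ are adjacent. Take $\pi$ from Lemma \ref{lem:key}, and note that $\pi\ta\in\DBL_X$. Each of the following contradicts the choice of $\pi$.

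(1) A $U$-sequence $\ta,\,\pi\ta$ would give $\ta^{-1}\pi\ta\in R$.

(2) A $U$-sequence $1_X,\,\mu,\,\pi\ta$ would give $\mu\in R$ and $\mu^{-1}\pi\ta\in R$.

(3) A $U$-sequence $1_X,\,\mu,\,\chi,\,\pi$ would put the surjections $\mu$ and $\lambda=\pi^{-1}\chi$ in $R$, and would give $\mu^{-1}\pi\lambda=\mu^{-1}\chi\in R$.
\end{proof}

The upper bounds rest on the classical disjoint refinement argument. It is also the content of \cite[Lemma 4.10]{East}, for which that paper acknowledges J.~Truss.

\begin{thm}\label{thm:Surj}
We have $D_l(\DBL_X)=2$. If $\DBL_X^1\leq S\leq\Surj_X$, then $\omega_S^l$ is finitely generated and $D_l(S)\in\{3,4\}$. The value is $3$ if $S\sm\DBL_X$ is finite, and $4$ if $\Sym_X\subseteq S$. In particular, $\DBL_X^1$ has left diameter $3$, while $\Sym_X\cup\DBL_X$ and $\Surj_X$ have left diameter $4$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:llower}, only upper bounds are needed. Let $\theta,\phi\in\DBL_X$. There are $|X|$ triples $(Z,y,t)$ with $Z$ a fibre of $\theta$ or $\phi$ and $y,t\in X$. Well-order them so that each has fewer than $|X|$ predecessors. Since each $Z$ is large, we can recursively choose distinct points $x_{Z,y,t}\in Z$. Let $\psi\in\T_X$ send every $x_{Z,y,t}$ to $y$, and be arbitrary elsewhere. Each fibre of $\psi$ has large intersection with each fibre of $\theta$ and of $\phi$. Thus $\psi$, $\tg(\theta,\psi)$ and $\tg(\psi,\phi)$ lie in $\DBL_X$, and $\theta,\psi,\phi$ is an $\{\ta,\tb\}$-sequence. So $D_l(\DBL_X)\leq2$.

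For $U=\{1_X,\ta,\tb\}$, each $\theta\in S$ is adjacent to $\theta\ta\in\DBL_X$, whence $D_l(S)\leq4$. If $S\sm\DBL_X$ is finite, add it to $U$. Its elements are then adjacent to one another, whence $D_l(S)\leq3$.
\end{proof}

\section{Monoids of Partitions}\label{sec:part}

The elements of the \emph{partition monoid} $\cP_X$ are the partitions of $X\cup X'$, pictured on an upper row $X$ and a disjoint lower row $X'=\{x':x\in X\}$. To form $\alpha\beta$, identify the lower row of $\alpha$ with the upper row of $\beta$, merge blocks that are linked by a chain of overlaps, and delete the middle row. The partitions with no block of size greater than 2 form the \emph{partial Brauer monoid} $\PB_X$. The construction of \cite[Theorem 5.1]{East} is already short, and we recall it to finish the proof of Theorem \ref{thm:main}.

\begin{prop}
The right and left diameters of $\cP_X$ and $\PB_X$ are all equal to $1$.
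\end{prop}

\begin{proof}
Interchanging the rows is an anti-automorphism of each monoid, so we need only consider right diameters. Split $X$ into five copies $\{x_i:x\in X\}$ of itself, $1\leq i\leq5$. Define $\alpha,\beta\in\PB_X$ by listing their non-singleton blocks:
\[
\alpha:\ \{x,x_1'\},\ \{x_2',x_3'\};\qquad\quad\beta:\ \{x,x_5'\},\ \{x_4',x_3'\}\qquad(x\in X).
\]
Given $\theta,\phi\in\cP_X$, let $\gamma$ consist of the blocks $\{x_3,x'\}$, the blocks of $\theta$ relabelled by $x\mapsto x_1$, $x'\mapsto x_2$, and the blocks of $\phi$ relabelled by $x\mapsto x_5$, $x'\mapsto x_4$.

In forming $\alpha\gamma$, the middle row carries a copy of $\theta$. Its point $x_1$ is joined to the upper point $x$, and its point $x_2$ is joined through $x_3$ to the lower point $x'$. The copy of $\phi$ is joined to nothing else. Hence $\alpha\gamma=\theta$, and symmetrically $\beta\gamma=\phi$. Finally, $\gamma\in\PB_X$ whenever $\theta,\phi\in\PB_X$.
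\end{proof}

\end{document}
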